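\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=(\alph*),font=\normalfont}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The dichotomy for inverse-semigroup crossed products]{A short route to the dichotomy for inverse-semigroup crossed products}
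\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Armstrong, Clark, an Huef, Mart\'inez, and Tolich state that a simple reduced crossed product of a unital exact C*-algebra $A$ by an inverse semigroup is stably finite or purely infinite whenever its dynamical Cuntz semigroup has plain paradoxes. Under the same hypotheses, we give a short proof that either the crossed product is stably finite, or all nonzero positive elements of $A$ are properly infinite in it. Their last step, from here to pure infiniteness, quotes a criterion that we can find only for aperiodic actions. We prove this step directly for aperiodic actions, and for arbitrary actions when $A$ is not homogeneous. We do not settle the remaining case, and we show that it contains a comparison problem for arbitrary C*-simple groups.
\end{abstract}

\maketitle

\section{Introduction}

An object that contains two disjoint copies of itself cannot have a finite nonzero size. Tarski's theorem is a converse: if no number of copies of an object can absorb one more copy, then a consistent notion of size exists. For a C*-algebra, size is measured by traces and absorption by Cuntz comparison. One therefore hopes that a simple crossed product is stably finite when the underlying action has no paradoxes, and purely infinite when it has some.

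R\o rdam and Sierakowski \cite{RoS} used type semigroups to pursue this idea for group actions on the Cantor set. It was developed for group actions on noncommutative C*-algebras by Rainone \cite{Rai}, for ample groupoids by B\"onicke--Li \cite{BL} and Rainone--Sims \cite{RaS}, and for twisted \'etale groupoids by Kwa\'sniewski--Meyer--Prasad \cite{KMP}. Armstrong, Clark, an Huef, Mart\'inez, and Tolich \cite{ACHMT} attach a dynamical Cuntz semigroup $\Cu(A)_\alpha$ to an action $\alpha$ of an inverse semigroup $S$ on a C*-algebra $A$. Their main theorem \cite[Theorem~A]{ACHMT} asserts that $A\rtimes_\red S$ is stably finite or purely infinite under exactly the hypotheses of our first result.

\begin{thmx}\label{thm:A}
Let a unital inverse semigroup $S$ act by $\alpha$ on a unital exact C*-algebra $A$. Assume that $B=A\rtimes_\red S$ is simple and that $\Cu(A)_\alpha$ has plain paradoxes. Then either $B$ is stably finite, or $1\oplus1\precsim_B a$ for every nonzero $a\in A^+$.
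\end{thmx}

In the second case, every nonzero $a\in A^+$ is properly infinite in $B$. At this point the proof of \cite[Theorem~6.1]{ACHMT} concludes that $B$ is purely infinite by quoting \cite[Corollary~6.7]{KM}. If that criterion is granted in the form quoted, then Theorem~\ref{thm:A} immediately gives all of \cite[Theorem~A]{ACHMT}. As far as we can determine, however, Kwa\'sniewski and Meyer prove the criterion only for \emph{aperiodic} inclusions (see the theorem in the introduction of \cite{KM}). Likewise, the groupoid dichotomy in \cite{KMP} assumes topological freeness. Aperiodicity is not assumed in \cite[Theorem~A]{ACHMT} and does not follow from its hypotheses (Remark~\ref{rem:open}). We therefore do not use the criterion, and we prove the following from scratch.

\begin{thmx}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, assume that $\alpha$ is aperiodic or that $A$ is not homogeneous. Then $A\rtimes_\red S$ is either stably finite or purely infinite.
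\end{thmx}

Here $A$ is \emph{homogeneous} if all its irreducible representations have the same finite dimension. Theorem~\ref{thm:B} covers every action to which the aperiodic criterion applies, and for non-homogeneous $A$ it is \cite[Theorem~A]{ACHMT} with no extra condition on the action. \emph{It falls short of the statement printed in \cite{ACHMT} when $A$ is homogeneous (for instance, commutative) and $\alpha$ is not aperiodic.} In that case we prove only Theorem~\ref{thm:A}. Proposition~\ref{prop:open} shows what a proof of the printed statement would also have to establish.

Our proof of Theorem~\ref{thm:A} keeps the outline of \cite{RoS,Rai,ACHMT}, which passes from Tarski's theorem to a trace by way of Haagerup's theorem. It is shorter for two reasons. First, we apply Tarski's theorem only to the class of the unit, so that we obtain an ordinary dimension function on $A$. Faithfulness need not be tracked, since a tracial state on a simple algebra is faithful. Second, we apply simplicity to ideals of $A$ that need not be closed, and so compare the unit with any nonzero positive element in a few lines. This removes the regular ideals, the Pedersen ideal, and the construction of faithful functionals from \cite[Section~4]{ACHMT}. Essential crossed products and local multiplier algebras are not needed either. The new ingredient in Theorem~\ref{thm:B} is Lemma~\ref{lem:diagonal}, in which an infinite-dimensional irreducible representation takes the place of aperiodicity.

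Section~\ref{sec:prelim} fixes notation and states the classical results that we use. Section~\ref{sec:dcs} proves two lemmas about $\Cu(A)_\alpha$. We prove Theorem~\ref{thm:A} in Section~\ref{sec:sf} and Theorem~\ref{thm:B} in Section~\ref{sec:pi}. Section~\ref{sec:rest} discusses the remaining case. No result of \cite{ACHMT} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a nonzero unital C*-algebra, $S$ is a unital inverse semigroup, $\alpha$ is an action of $S$ on $A$, and $B\coloneqq A\rtimes_\red S$.

\subsection{Actions and crossed products}

The action consists of closed ideals $A_e$, indexed by the idempotents $e\in S$, with $A_1=A$, and isomorphisms $\alpha_s\colon A_{s^*s}\to A_{ss^*}$ such that $\alpha_{st}=\alpha_s\circ\alpha_t$ as partial maps. A subset $J\subseteq A$ is \emph{invariant} if $\alpha_s(J\cap A_{s^*s})\subseteq J$ for all $s$. For an idempotent $e$, the relation $e\le s$ means that $se=e$. Let $I_s$ be the closed span of the ideals $A_e$ with $e\le s$. Let $I_s^\perp$ be its annihilator in $A$, and let $1_s\in A^{**}$ be the central projection with $I_s^{**}=A^{**}1_s$.

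We need only the following features of the construction of $B$ (see \cite{BEM,KM}). It is densely spanned by \emph{monomials} $a\delta_s$, with $a\in A_{ss^*}$, which are linear in $a$ and satisfy
\begin{equation}\label{eq:mult}
(a\delta_s)(b\delta_t)=\alpha_s\big(\alpha_{s^*}(a)b\big)\delta_{st},
\qquad (a\delta_s)^*=\alpha_{s^*}(a^*)\delta_{s^*}.
\end{equation}
It contains $A=A\delta_1$ as a unital subalgebra, and $a\delta_s=a$ for $a\in I_s$. Finally, there is a unital positive map $E\colon B\to A^{**}$ with $E(a\delta_s)=a1_s$. We use the same letter for a bounded functional and its normal extension to the bidual. Thus $\varphi\circ E$ is a state of $B$ for every state $\varphi$ of $A$.

\begin{defn}[{\cite[Definition~6.1]{KM}}]
The action is \emph{aperiodic} if, given $s\in S$, $c\in I_s^\perp\cap A_{ss^*}$, and $\varepsilon>0$, every nonzero hereditary subalgebra of $A$ contains a positive element $h$ of norm one with $\norm{h(c\delta_s)h}\le\varepsilon$.
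\end{defn}

\subsection{Cuntz comparison}

For a C*-algebra $D$ and $a,b\in(D\otimes\KK)^+$, we write $a\precsim_D b$ if $r_n^*br_n\to a$ for some $r_n\in D\otimes\KK$. The resulting classes $[a]$ form the ordered monoid $\Cu(D)$, with addition $[a]+[b]=[a\oplus b]$. We use the following standard facts freely (see \cite{GP,KR00}):
\begin{itemize}
\item $[z^*z]=[zz^*]$ and $a+b\precsim a\oplus b$, and $a\le b$ implies $a\precsim b$;
\item $\norm{a-b}<\varepsilon$ implies $(a-\varepsilon)_+\precsim b$;
\item $a\precsim b$ if and only if $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$;
\item the way-below relation $x\ll[a]$ holds if and only if $x\le[(a-\varepsilon)_+]$ for some $\varepsilon>0$.
\end{itemize}
A nonzero $b\in D^+$ is \emph{properly infinite} if $b\oplus b\precsim_D b$, and $D$ is \emph{purely infinite} if this holds for all such $b$. A unital C*-algebra with a faithful tracial state is stably finite.

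\subsection{States and traces}

In a \emph{preordered abelian monoid}, the preorder is compatible with addition and $0\le x$ for all $x$. Such a monoid has \emph{plain paradoxes} if $2x\le x$ whenever $(n+1)x\le nx$ for some $n\in\N$. We use two classical theorems.

\begin{thm}[{Tarski's theorem; see \cite{Weh} and \cite[Section~2]{KMP}}]\label{thm:Tarski}
Let $u$ be an element of a preordered abelian monoid $M$ such that $(n+1)u\not\le nu$ for all $n\in\N$. Then there is an additive order-preserving map $\nu\colon M\to[0,\infty]$ with $\nu(u)=1$.
\end{thm}

Write $M_\infty(A)^+=\bigcup_nM_n(A)^+$. A \emph{dimension function} is a map $d\colon M_\infty(A)^+\to[0,\infty)$ with $d(1)=1$ that is additive on direct sums and monotone for $\precsim_A$.

\begin{thm}[Blackadar--Handelman, Haagerup]\label{thm:BHH}
If $A$ is exact and $d$ is a dimension function, then there is a tracial state $\tau$ of $A$ such that
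\[
\tau(a)=\int_0^\infty d\big((a-t)_+\big)\,\mathrm{d}t\qquad(a\in A^+).
\]
\end{thm}

In more detail, $\bar d(a)=\sup_{\varepsilon>0}d((a-\varepsilon)_+)$ is a lower-semicontinuous dimension function \cite[Proposition~4.1]{Ror}. Replacing $d$ by $\bar d$ changes the monotone integrand at only countably many points. So $\tau$ is a normalised $2$-quasitrace by \cite[Theorem~II.2.2]{BH} (see also \cite[Proposition~4.2]{ERS}), and hence a trace by \cite[Theorem~5.11]{Haa}.

\section{The dynamical Cuntz semigroup}\label{sec:dcs}

In this section we recall the definition of $\Cu(A)_\alpha$ and prove all that we need about it. Each $\Cu(A_e)$ is an ideal of $\Cu(A)$, and $\alpha_s$ induces an isomorphism $\hat\alpha_s\colon\Cu(A_{s^*s})\to\Cu(A_{ss^*})$.

\begin{defn}[{\cite[Section~4]{ACHMT}}]
For $x,y\in\Cu(A)$, write $x\preceq_\alpha y$ if each $f\ll x$ admits finitely many $s_i\in S$ and $u_i\in\Cu(A_{s_i^*s_i})$ with
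\[
f\ll\sum_iu_i\qquad\text{and}\qquad\sum_i\hat\alpha_{s_i}(u_i)\ll y.
\]
Take the transitive closure of $\preceq_\alpha$ on $\Cu(A)$, restrict it to the submonoid
\[
\Cu(A)^\ll=\{x: x\ll y\text{ for some }y\in\Cu(A)\},
\]
and identify elements that dominate each other. The resulting ordered monoid is the \emph{dynamical Cuntz semigroup} $\Cu(A)_\alpha$.
\end{defn}

The order is compatible with addition because $f\ll x+x'$ implies $f\le g+g'$ for some $g\ll x$ and $g'\ll x'$. If $a\in M_n(A)^+$, then $[a]\le n[1]\ll n[1]$. So $a$ has a class in $\Cu(A)_\alpha$, which we denote by $\ty a$, and $\ty{a\oplus b}=\ty a+\ty b$. The next lemma collects observations from \cite{ACHMT}.

\begin{lemma}\label{lem:type}
Let $a,b\in M_\infty(A)^+$.
\begin{enumerate}
\item If $a\precsim_Ab$, then $\ty a\le\ty b$.
\item If $a\in A_{s^*s}^+$, then $\ty{\alpha_s(a)}=\ty a$.
\item If $\ty a\le\ty b$, then $a\precsim_Bb$.
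\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in(A_{s^*s}\otimes\KK)^+$, and suppose that $\hat\alpha_s([c])\le y$. Given $f\ll[c]$, choose $\varepsilon>0$ with $f\ll u\coloneqq[(c-\varepsilon)_+]$. Then $\hat\alpha_s(u)\ll y$, so $[c]\preceq_\alpha y$. Taking $s=1$ gives (a), and using both $s$ and $s^*$ gives (b).

For (c), let $\iota\colon\Cu(A)\to\Cu(B)$ be induced by the inclusion. For a finite matrix $w$ over $A_{s^*s}$, put $z(w)=(\alpha_s(w_{ij})\delta_s)_{i,j}$. By \eqref{eq:mult},
\[
z(w)^*z(w)=w^*w\qquad\text{and}\qquad z(w)z(w)^*=(\alpha_s\otimes\mathrm{id})(ww^*).
\]
So $z$ is isometric and extends to $A_{s^*s}\otimes\KK$, and taking $w=c^{1/2}$ gives $\iota(\hat\alpha_s([c]))=\iota([c])$. Hence $x\preceq_\alpha y$ implies $\iota(f)\le\iota(y)$ for all $f\ll x$, and therefore $\iota(x)\le\iota(y)$. This passes to the transitive closure.
\end{proof}

\begin{lemma}\label{lem:unit}
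Suppose that $B$ is simple.
\begin{enumerate}
\item Every nonzero invariant two-sided ideal $J$ of $A$, closed or not, equals $A$.
\item For each nonzero $a\in A^+$, there is $m\ge1$ with $\ty1\le m\ty a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that by \eqref{eq:mult} the span of $\{c\delta_s:s\in S,\ c\in J\cap A_{ss^*}\}$ is stable under left and right multiplication by monomials. It is nonzero, so it is dense in $B$. If $J\ne A$, then since $A$ is unital, some state $\varphi$ of $A$ vanishes on $J$. For $c\in J$ we have $|\varphi(c1_s)|^2\le\varphi(cc^*)=0$. So the state $\varphi\circ E$ vanishes on a dense subspace of $B$, which is impossible.

For (b), let $J=\{c\in A:\ty{c^*c}\le m\ty a\text{ for some }m\ge1\}$. For $c,d,x,y\in A$,
\[
(c+d)^*(c+d)\le2(c^*c+d^*d)\precsim_Ac^*c\oplus d^*d
\qquad\text{and}\qquad(xcy)^*(xcy)\precsim_Ac^*c.
\]
So by Lemma~\ref{lem:type}(a) and (b), $J$ is an invariant ideal. It contains $a^{1/2}$, and hence it contains $1$.
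\end{proof}

\section{Stably finite crossed products}\label{sec:sf}

In this section we extend invariant traces from $A$ to $B$ and deduce Theorem~\ref{thm:A}. The extension result appears in \cite[Section~5]{ACHMT}, and the proof below condenses the computation given there.

\begin{lemma}\label{lem:trace}
Let $\tau$ be a tracial state of $A$ with $\tau\circ\alpha_s=\tau$ on $A_{s^*s}$ for all $s\in S$. Then $\tau\circ E$ is a tracial state of $B$.
\end{lemma}

\begin{proof}
It suffices to check the trace identity on monomials $x=a\delta_s$ and $y=b\delta_t$. Let $e\le st$ be an idempotent. Then $\alpha_s\circ\alpha_t$ is the identity on $A_e$, and $\alpha_t(A_e)=A_{tet^*}$. Also $tet^*\le ts$, because $(ts)(tet^*)=t(ste)t^*=tet^*$. By symmetry, $\alpha_t$ restricts to an isomorphism $\gamma\colon I_{st}\to I_{ts}$ whose inverse is a restriction of $\alpha_s$. Extend it to a normal isomorphism $\gamma\colon A^{**}1_{st}\to A^{**}1_{ts}$. By normality, $\tau$ is a trace on $A^{**}$ and $\tau\circ\gamma=\tau$ on $A^{**}1_{st}$.

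Put $a'=a1_{st}$ and $b'=b1_{ts}$. For $v\in I_{st}$, we have
\[
\alpha_s\big(\alpha_{s^*}(a)b\big)v=\alpha_s\big(\alpha_{s^*}(a)\,b\gamma(v)\big)=a\,\gamma^{-1}\big(b\gamma(v)\big).
\]
Letting $v$ increase to $1_{st}$ gives $E(xy)=a'\gamma^{-1}(b')$. Symmetrically, $E(yx)=b'\gamma(a')$. Hence $\tau(E(xy))=\tau(\gamma(a')b')=\tau(E(yx))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $u=\ty1$. Suppose first that $(n+1)u\not\le nu$ for all $n$, and take $\nu$ as in Theorem~\ref{thm:Tarski}. By Lemma~\ref{lem:type}(a), $d(a)\coloneqq\nu(\ty a)$ is a dimension function; it is finite because $d\le n$ on $M_n(A)^+$. Let $\tau$ be the tracial state given by Theorem~\ref{thm:BHH}. For $a\in A_{s^*s}^+$ and $t\ge0$ we have $(\alpha_s(a)-t)_+=\alpha_s((a-t)_+)$, so $\tau$ is invariant by Lemma~\ref{lem:type}(b). By Lemma~\ref{lem:trace}, $B$ has a tracial state. It is faithful because $B$ is simple, so $B$ is stably finite.

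Otherwise, $(n+1)u\le nu$ for some $n$, and by induction $ku\le nu$ for all $k$. Let $a\in A^+$ be nonzero, and put $x=\ty a$. By Lemma~\ref{lem:unit}(b), $x\le u\le mx$ for some $m$. Thus
\[
(nm+1)x\le(nm+1)u\le nu\le nm\,x.
\]
Plain paradoxes give $2x\le x$, and so $2u\le2mx\le x$. By Lemma~\ref{lem:type}(c), $1\oplus1\precsim_Ba$.
\end{proof}

\section{Purely infinite crossed products and the dichotomy}\label{sec:pi}

In this section we pass from positive elements of $A$ to positive elements of $B$. The aperiodic case of the following proposition is due to Kwa\'sniewski and Meyer \cite{KM}. We have not seen the other case in the literature.

\begin{prop}\label{prop:support}
Suppose that $B$ is simple, and that $A$ has an infinite-dimensional irreducible representation or $\alpha$ is aperiodic. Then for each nonzero $b\in B^+$ there is a nonzero $a\in A^+$ with $a\precsim_Bb$.
\end{prop}

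Each case needs one lemma. The first combines excision of pure states \cite{AAP} with a weakly null sequence of vectors, as in Glimm's lemma. Excision was applied to inverse-semigroup crossed products in \cite{KM22}. We will use the lemma to merge a sum $\sum_ic_i^*bc_i$ into a single term $c^*bc$, a device familiar from \cite{KR02,MS}.

\begin{lemma}\label{lem:diagonal}
Suppose that $A$ has an irreducible representation $\pi$ on an infinite-dimensional Hilbert space $H$. Given a finite set $X\subseteq B$, $m\ge1$, and $\varepsilon>0$, there are $a_1,\dots,a_m\in A$ of norm one such that, for all $x\in X$ and $i\ne j$,
\[
\norm{a_i^*xa_j}<\varepsilon\qquad\text{and}\qquad\norm{a_i^*xa_i-a_1^*xa_1}<\varepsilon.
\]
\end{lemma}

\begin{proof}
By linearity and density, we may assume that $X$ consists of monomials. Fix a unit vector $\xi\in H$. By Kadison's transitivity theorem, every unit vector of $H$ is $\pi(u)\xi$ for some unitary $u\in A$. Let $L=\{a\in A:\pi(a)\xi=0\}$, and let $(1-e_\lambda)$ be an increasing approximate identity of $L\cap L^*$. Then $\norm{e_\lambda}=1$, and $\norm{le_\lambda}\to0$ for $l\in L$. The net $(e_\lambda)$ decreases to the support projection $p\in A^{**}\subseteq B^{**}$ of the pure state defined by $\xi$, so $Lp=0$ and $pA^{**}p=\C p$ (see \cite[2.7.5 and 3.13.6]{Ped}).

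We first claim that
\begin{equation}\label{eq:excise}
\limsup_\lambda\norm{e_\lambda ye_\lambda}\le\norm{pyp}\qquad(y\in B).
\end{equation}
Let $Y$ be the closed span of $L^*B\cup BL$. The left side of \eqref{eq:excise} vanishes on $Y$, so it is at most $\dist(y,Y)$. By the Hahn--Banach theorem, this distance is $\varphi(y)$ for some contractive functional $\varphi$ on $B$ that vanishes on $Y$. Since $y-e_\lambda ye_\lambda\in Y$, we have $\varphi(y)=\varphi(e_\lambda ye_\lambda)\to\varphi(pyp)$. This proves the claim.

Next, let $x\in X$, say $x\in M\coloneqq A_{ss^*}\delta_s$. By \eqref{eq:mult}, $M$ is an $A$-bimodule, and $M^*AM$ and $MAM^*$ lie in $A$. So $M^*pM$ and $MpM^*$ lie in $A^{**}$, and hence $v^*w,vw^*\in\C p$ for all $v,w\in pMp$. If $\norm v=1$, it follows that $vv^*=p$ and $w=v(v^*w)\in\C v$. Thus $pMp=\C v_x$ for some $v_x$ of norm $0$ or $1$. The sesquilinear map
\[
H\times H\to\C v_x,\qquad\big(\pi(a)\xi,\pi(b)\xi\big)\mapsto pa^*xbp,
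\]
is well defined because $Lp=0$. It is bounded by $\norm x$, because for unit vectors we may take $a$ and $b$ to be unitary. So there is a bounded operator $T_x$ on $H$ with
\begin{equation}\label{eq:form}
pa^*xbp=\big(T_x\pi(b)\xi\mid\pi(a)\xi\big)\,v_x\qquad(a,b\in A).
\end{equation}

Choose an orthonormal sequence $(\eta_k)$ in $H$. After passing to a subsequence, $(T_x\eta_k\mid\eta_k)$ converges for each $x\in X$. Since $\eta_k\to0$ weakly, we can successively pick terms $\xi_1,\dots,\xi_m$ of the sequence such that, for all $x\in X$ and $i\ne j$,
\[
|(T_x\xi_j\mid\xi_i)|<\varepsilon\qquad\text{and}\qquad|(T_x\xi_i\mid\xi_i)-(T_x\xi_1\mid\xi_1)|<\varepsilon.
\]
Write $\xi_i=\pi(u_i)\xi$ with $u_i\in A$ unitary. By \eqref{eq:form}, each of the finitely many elements $y=u_i^*xu_j$ (for $i\ne j$) and $y=u_i^*xu_i-u_1^*xu_1$ satisfies $\norm{pyp}<\varepsilon$. By \eqref{eq:excise}, we may take $a_i=u_ie_\lambda$ for large $\lambda$.
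\end{proof}

The second lemma is a form of Kishimoto's argument \cite{Kis}; compare \cite{KM}.

\begin{lemma}\label{lem:aperiodic}
Suppose that $\alpha$ is aperiodic. Given a finite set $X\subseteq B$ and $\varepsilon>0$, there is $d\in A^+$ of norm one with $\dist(dxd,A)\le\varepsilon$ for all $x\in X$.
\end{lemma}

\begin{proof}
Again we may assume that $X$ consists of monomials, and we treat them one at a time. It suffices to show that, for $x=c\delta_s$, every nonzero hereditary subalgebra $D\subseteq A$ contains a nonzero hereditary subalgebra $D'$ with $\dist(dxd,A)\le\varepsilon$ for all contractions $d\in D'$.

If $D\cap I_s\ne0$, take $D'=D\cap I_s$; then $dx=(dc)\delta_s\in A$ for $d\in D'$. Otherwise $D\subseteq I_s^\perp$. For $h\in A^+$ of norm one, let $D_h$ be the nonzero hereditary subalgebra generated by $(h-\frac12)_+$. Put $g(t)=1/\max(t,\frac12)$. Then $\norm{g(h)}\le2$, and $g(h)h$ acts as a unit on $D_h$. Choose such an $h$ in $D$. Then $g(h)hc\in I_s^\perp\cap A_{ss^*}$, so there is $k\in D_h^+$ of norm one with
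\[
\norm{kxk}=\norm{k\,(g(h)hc\,\delta_s)\,k}\le\varepsilon/4.
\]
For every contraction $d\in D'\coloneqq D_k$, we obtain $\norm{dxd}=\norm{d\,g(k)\,kxk\,g(k)\,d}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
It is enough to find $c\in B$ and $h\in A^+$ with $\norm{c^*bc-h}<\norm h$. Indeed, for $r$ strictly between these two numbers, $0\ne(h-r)_+\precsim_Bc^*bc\precsim_Bb$. Since $B$ is simple and unital, there are $c_1,\dots,c_m\in B$ with $\sum_ic_i^*bc_i=1$.

In the first case, apply Lemma~\ref{lem:diagonal} to the elements $c_i^*bc_j$ with $\varepsilon=1/m^2$. Put $c=\sum_ic_ia_i$ and $h=a_1^*a_1$. Then
\[
\norm{c^*bc-h}=\Big\lVert\sum_{i,j}a_i^*(c_i^*bc_j)a_j-\sum_ia_1^*(c_i^*bc_i)a_1\Big\rVert<m^2\varepsilon=1=\norm h.
\]

In the second case, apply Lemma~\ref{lem:aperiodic} to the elements $c_i^*bc_i$ with $\varepsilon=1/(5m)$. Since $\sum_idc_i^*bc_id=d^2$, some $c=c_id$ has $\norm{c^*bc}\ge1/m$. Choose a self-adjoint $k\in A$ with $\norm{c^*bc-k}<1/(4m)$. Its negative part has norm less than $1/(4m)$, so $h=k_+$ satisfies $\norm{c^*bc-h}<1/(2m)<\norm h$.
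\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first check that if $A$ has a finite-dimensional irreducible representation, then $A$ is homogeneous. Let $n$ be the least dimension that occurs, and let $J$ be the common kernel of the $n$-dimensional irreducible representations of $A$. For a closed ideal $I$, the intersection $J\cap I$ is the common kernel of the $n$-dimensional irreducible representations of $I$. Hence $J$ is invariant. It is proper, so $J=0$ by Lemma~\ref{lem:unit}(a). Then every irreducible representation of $A$ has dimension at most $n$ by \cite[Proposition~3.6.3]{Dix}, and so $A$ is homogeneous.

Thus Proposition~\ref{prop:support} applies under either hypothesis. Suppose that $B$ is not stably finite, and let $b\in B^+$ be nonzero. Choose a nonzero $a\in A^+$ with $a\precsim_Bb$. By Theorem~\ref{thm:A},
\[
b\oplus b\precsim_B1\oplus1\precsim_Ba\precsim_Bb.
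\]
So $B$ is purely infinite.
\end{proof}

\section{The remaining case and C*-simple groups}\label{sec:rest}

In this final section we show that the case omitted from Theorem~\ref{thm:B} has consequences for reduced group C*-algebras, already when $A$ is commutative and $S$ is a group. A discrete group $N$ is \emph{C*-simple} if $C^*_\red(N)$ is simple.

\begin{prop}\label{prop:open}
Let $\theta$ be an action of the free group $\F_2$ by automorphisms of a C*-simple group $N$. Let $S=N\rtimes_\theta\F_2$ act on $A=C(\partial\F_2)$ through its quotient $\F_2$. Then the hypotheses of Theorem~\ref{thm:A} hold, and $B$ is not stably finite. If $B$ is purely infinite, then for each nonzero $b\in C^*_\red(N)^+$ there is a finite set $F\subseteq\F_2$ with
\begin{equation}\label{eq:open}
1\precsim_{C^*_\red(N)}\bigoplus_{q\in F}\theta_q(b).
\end{equation}
\end{prop}

\begin{proof}
Extensions of C*-simple groups by C*-simple groups are C*-simple, and minimal actions of C*-simple groups on compact spaces have simple reduced crossed products \cite[Theorems~1.4 and~1.8]{BKKO}. So $B$ is simple.

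Let $x\in\Cu(A)_\alpha$ be nonzero. Since $\partial\F_2$ is a Cantor set, $\ty{1_U}\le x\le k\ty1$ for some nonempty clopen set $U$ and some $k$. Split $\partial\F_2$ into two proper clopen subsets. Each can be translated into any nonempty open set, so $U$ contains pairwise disjoint translates, $2k$ of each. By Lemma~\ref{lem:type}, $2x\le2k\ty1\le\ty{1_U}\le x$. Hence $\Cu(A)_\alpha$ has plain paradoxes, and $1\oplus1\precsim_B1$.

Write $D=C^*_\red(N)$ and $B=(A\otimes D)\rtimes_\red\F_2$, with canonical unitaries $u_q$. If the simple algebra $B$ is purely infinite, then $1\precsim_Bb$. So some finite sum $z=\sum_{q\in F}u_q^*z_q$, with $z_q\in A\otimes D$, satisfies $z^*bz\ge\frac12$. Applying the conditional expectation onto $A\otimes D$ gives $\sum_{q\in F}z_q^*\theta_q(b)z_q\ge\frac12$. Evaluating at a point of $\partial\F_2$ gives \eqref{eq:open}.
\end{proof}

\begin{remark}\label{rem:open}
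When $N$ is nontrivial, this action is not aperiodic: for $s\in N\setminus\{1\}$ we have $I_s=0$ and $\norm{h\delta_sh}=\norm h^2$ for all $h\in A^+$. As printed, \cite[Theorem~A]{ACHMT} implies \eqref{eq:open} for all $N$, $\theta$, and $b$. Simplicity shows that finitely many copies of $b$ dominate $1$, but in \eqref{eq:open} each $q$ may be used only once. Strict comparison of $C^*_\red(N)$ with respect to its canonical trace would give \eqref{eq:open}. Whether every C*-simple group has this property is an open question (see \cite{Bell,Rob}). We know neither a proof of \eqref{eq:open} in general nor a counterexample.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson, and G.K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{ACHMT} B. Armstrong, L.O. Clark, A. an Huef, D. Mart\'inez, and I. Tolich, \emph{A dichotomy for inverse-semigroup crossed products via dynamical Cuntz semigroups}, arXiv:2601.07100.

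\bibitem{Bell} J. Bell, \emph{Virtual C*-selflessness}, arXiv:2612.03516.

\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on C*-algebras}, J. Funct. Anal. \textbf{45} (1982), 297--340.

\bibitem{BL} C. B\"onicke and K. Li, \emph{Ideal structure and pure infiniteness of ample groupoid C*-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 34--63.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy, and N. Ozawa, \emph{C*-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{BEM} A. Buss, R. Exel, and R. Meyer, \emph{Reduced C*-algebras of Fell bundles over inverse semigroups}, Israel J. Math. \textbf{220} (2017), 225--274.

\bibitem{Dix} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{ERS} G.A. Elliott, L. Robert, and L. Santiago, \emph{The cone of lower semicontinuous traces on a C*-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

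\bibitem{GP} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of C*-algebras}, arXiv:2212.02290.

\bibitem{Haa} U. Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{KR00} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite C*-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem{KR02} E. Kirchberg and M. R\o rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{Kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple C*-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem{KM} B.K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

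\bibitem{KM22} B.K. Kwa\'sniewski and R. Meyer, \emph{Aperiodicity, the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. IMRN (2022), no.~18, 14384--14426.

\bibitem{KMP} B.K. Kwa\'sniewski, R. Meyer, and A. Prasad, \emph{Type semigroups for twisted groupoids and a dichotomy for groupoid C*-algebras}, arXiv:2502.17190.

\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\mathcal Z$-absorption of nuclear C*-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{Ped} G.K. Pedersen, \emph{C*-algebras and their automorphism groups}, second ed., Academic Press, 2018.

\bibitem{Rai} T. Rainone, \emph{Finiteness and paradoxical decompositions in C*-dynamical systems}, J. Noncommut. Geom. \textbf{11} (2017), 791--822.

\bibitem{RaS} T. Rainone and A. Sims, \emph{A dichotomy for groupoid C*-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 521--563.

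\bibitem{Rob} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem{Ror} M. R\o rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{RoS} M. R\o rdam and A. Sierakowski, \emph{Purely infinite C*-algebras arising from crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 273--293.

\bibitem{Weh} F. Wehrung, \emph{Injective positively ordered monoids I}, J. Pure Appl. Algebra \textbf{83} (1992), 43--82.

\end{thebibliography}

\end{document}
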